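\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf An Invariance Principle for SLE Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Loewner trace driven by a rescaled random walk converges in
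law, in the uniform topology, to SLE$_\kappa$ if and only if the steps have mean
zero and variance $\kappa$. This holds for every $\kappa>0$ and needs no moment
beyond the second. We also show that the standard algorithm for simulating SLE
converges almost surely when $\kappa=8$, the case left open by Tran. For
$4<\kappa<8$ the invariance principle fails for triangular arrays.
\end{abstract}

\tableofcontents

\section{Introduction and Results}\label{s:intro}

Let $\xi_1,\xi_2,\dots$ be independent copies of a real random variable $\xi$,
let $S_k=\xi_1+\dots+\xi_k$, and join the values of this walk by square roots:
\begin{equation}\label{e:driver}
\la(k+u)=S_k+\xi_{k+1}\sqrt u,\qquad 0\le u\le1,\quad k=0,1,2,\dots.
\end{equation}
The Loewner equation
\begin{equation}\label{e:ODE}
\partial_t g_t(z)=\frac{2}{g_t(z)-\la(t)},\qquad g_0(z)=z,
\end{equation}
then generates a simple curve $\g$ in the upper half-plane $\HH$, and $g_k^{-1}$
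is a composition of $k$ elementary slit maps. The rescaled curve and its driving
term are
\[
\g_n(t)=\g(nt)/\sqrt n,\qquad \la_n(t)=\la(nt)/\sqrt n .
\]
This scheme, suggested by Marshall and Rohde \cite{MR}, is a standard way to draw
SLE; see \cite{Ke}. If $\xi$ has mean zero and variance $\kappa$, then by
Donsker's theorem $\la_n$ converges in law to $\la_*=\sqrt\kappa\,W$, where $W$
is Brownian motion. Carath\'eodory convergence of the domains follows (compare
\cite{Ba}). Convergence of the curves does not, since a trace can travel far
along a thin fjord with almost no effect on its driving term.

Lind, Marshall and Rohde \cite{LMR} ruled this out for driving terms of
H\"older-$1/2$ norm less than $4$. Tran \cite{T} proved that if $\la_n$
interpolates $\la_*$ at the times $k/n$ and $\kappa\ne8$, then $\g_n$ converges
almost surely to the SLE$_\kappa$ trace $\g_*$. His proof tolerates errors of
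size $n^{-1/2+o(1)}$ in the driving term, so by strong approximation it also
covers simple random walk, again for $\kappa\neq8$. Two problems remained. One is
$\kappa=8$, where the derivative estimate on which that proof rests is false. The
other is whether Donsker's hypothesis suffices, for under it the driving terms
need not converge at any rate. We settle both.

\begin{thm}\label{t:main}
Let $\kappa>0$. The curves $\g_n$ converge in law to $\g_*$, locally uniformly in
$t$, if and only if $\E\xi=0$ and $\E\xi^2=\kappa$. In that case $\g_n\to\g_*$
locally uniformly in probability in every coupling in which $\la_n\to\la_*$
locally uniformly in probability.
\end{thm}

\begin{thm}\label{t:eight}
Let $\kappa=8$, and let $\la_n$ be the square root interpolation of $\la_*$ at
the times $k/n$. Then almost surely $\g_n\to\g_*$ uniformly on $[0,1]$.
\end{thm}

\noindent
One might expect Theorem \ref{t:main} to hold whenever the steps are independent
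and identically distributed and the driving terms converge. This is not so.

\begin{thm}\label{t:array}
Let $4<\kappa<8$. There are laws $\mu_n$ of mean zero and variance $\kappa$ such
that, if $\la_n$ is built from steps of law $\mu_n$, then $\la_n\to\la_*$ in law
but $\g_n$ does not converge in law to $\g_*$.
\end{thm}

One step of the method has a parallel in \cite{LMR}. There the driving terms $c\sqrt{1-t}$ appear as
fixed points of a renormalization, which maps out an initial piece of the trace
and rescales the rest. A driving term that approaches a fixed point is studied by
cutting a logarithmic time scale into blocks, on each of which a strict
contraction survives the perturbation. Brownian motion is a fixed point of the
same operation in law, and a random walk approaches it at large scales. We prove
the corresponding contraction in Section \ref{s:stability}. The main difficulty
is the rare large step, which produces a long and nearly horizontal slit; these
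slits are described in Section \ref{s:slits}. Sections \ref{s:maps} and
\ref{s:collisions} turn the contraction into estimates for the conformal maps and
for the distance of the trace to boundary points. The theorems are proved in
Section \ref{s:traces}.

Several ideas are borrowed. Our supermartingales are variants of those of
Rohde and Schramm \cite{RS}. Testing the forward flow on a grid of points follows
Yuan \cite{Y}. Pushing a trace forward by one conformal map, whose bad boundary
points it avoids, is the theme of \cite{GRS}. Theorem \ref{t:eight} uses, as Tran
does, a perturbation lemma from \cite{JRW}. Driving terms with jumps are studied
in \cite{CR,PS}. The general criteria for convergence of curves in \cite{KS,SS}
require crossing estimates or information on the reversed curve, and they apply
to SLE$_\kappa$ only for $\kappa<8$.

\section{Basics}\label{s:basics}

\subsection{Definitions and known facts}

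For a continuous driving term $\la$ with $\la(0)=0$ and for
$z\in\Hb\setminus\{0\}$, write
\[
Z_t=X_t+iY_t=g_t(z)-\la(t).
\]
Let $T_z$ be the time at which $Z_t$ reaches $0$, with $T_0=0$. Set
$K_t=\{z\in\Hb:T_z\le t\}$ and $f_t(\zeta)=g_t^{-1}(\zeta+\la(t))$. A subscript
$n$ or $*$ indicates that the driving term is $\la_n$ or $\la_*$. We use the
following facts; see \cite{La} for the first two and \cite{RS,LSW} for the third.

\begin{itemize}
\item[(F1)] If $|\la|\le\Lambda$ on $[0,t]$, then
$K_t\subset[-\Lambda,\Lambda]\times[0,2\sqrt t]$. If also $t\le1$, then
$|Z_t|\le|z|+2\Lambda+3$.
\item[(F2)] Let $\la_n\to\la$ uniformly on $[0,T]$, and let
$E\subset\Hb\setminus K_T$ be compact. Then $E\cap K_{n,T}=\emptyset$ for large
$n$, and $g_{n,t}\to g_t$, $g_{n,t}'\to g_t'$ uniformly on $E$. Also
$f_{n,t}\to f_t$ locally uniformly in $\HH$. All of this is uniform in $t\le T$.
\item[(F3)] Almost surely $\la_*$ generates a continuous curve $\g_*$, and
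$f_{*,t}$ is continuous on $\Hb$. If $\kappa\le4$ or $\kappa\ge8$, then
$K_{*,t}=\g_*[0,t]$. If $\kappa<8$, a given point of $\Hb\setminus\{0\}$ is almost
surely not on $\g_*$.
\end{itemize}

\subsection{Renormalization and a time change}

The shifted driving term $\la^u(t)=\la(u+t)-\la(u)$ has a trace $\g^u$ with
\begin{equation}\label{e:shift}
\g(u+t)=f_u(\g^u(t)).
\end{equation}
To renormalize at time $u$ as seen from $z$, we pass to $\la^u(R^2t)/R$ with
$R=|Z_u|$. This returns the marked point to the unit circle. The quantities
\[
s_t=\int_0^t\frac{2\,du}{|Z_u|^2},\qquad
Q_t=\exp\Bigl(-\int_0^t\frac{4Y_u^2}{|Z_u|^4}\,du\Bigr)
\]
are invariant under scaling, and $s$ and $\log Q$ add under shifts. In a
self-similar collision, where $|Z_t|^2\asymp1-t$, the clock $s_t$ is comparable to
the time $\log\frac1{1-t}$ of \cite{LMR}. By \eqref{e:ODE},
\begin{equation}\label{e:identities}
Y_t=e^{-s_t}\Im z,\qquad |g_t'(z)|=\frac{e^{-s_t}}{Q_t},\qquad
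\Up_t:=\frac{Y_t}{|g_t'(z)|}=Q_t\Im z .
\end{equation}
For $z\in\HH$, the number $2\Up_t$ is the conformal radius of $\HH\setminus K_t$
at $z$. For real $z$ we have $Q_t=1$. When $t\ge T_z$ we put $Z_t=Q_t=0$ and
$s_t=\infty$.

\medskip\noindent
{\bf Convention:} In Sections \ref{s:stability}--\ref{s:collisions} we assume
$\E\xi=0$ and $\E\xi^2=\kappa>0$. The letter $k$ denotes an integer. Constants
$c,C>0$ may depend on the law of $\xi$ and on fixed parameters, but never on $n$.

\subsection{Table of notation}

\begin{center}
\begin{tabular}{c|l}
Notation & Meaning\\ \hline
$\la,\ \la_n,\ \la_*$ & the walk \eqref{e:driver}, its rescaling, and $\sqrt\kappa\,W$\\
$\g,\ \g_n,\ \g_*$ & their traces\\
$\la^u,\ \g^u$ & driving term shifted by $u$, and its trace\\
$Z_t=X_t+iY_t$ & $g_t(z)-\la(t)$\\
$f_t$ & inverse of $z\mapsto Z_t$\\
$s_t$ & logarithmic clock of $z$\\
$\Up_t=Q_t\Im z$ & half the conformal radius at $z$\\
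$D(z,r)$ & open disc with center $z$ and radius $r$
\end{tabular}
\end{center}

\section{Self-similar slits}\label{s:slits}

In this section $\xi$ is a real number and constants are absolute. The driving
term $\xi\sqrt t$ generates a straight slit \cite{KNK}. Let $F=F_\xi$ be the
corresponding map $f_1$. By reflection we may take $\xi\ge0$. Define
$A\ge2\ge B>0$ and $q\le1/2$ by
\[
AB=4,\qquad A-B=\xi,\qquad q=B/(A+B).
\]
Then $F(\zeta)=(\zeta+A)^{1-q}(\zeta-B)^q$, the slit has angle $\pi q$, and
$4/(\xi^2+16)\le q\le4/\xi^2$. Differentiation gives
\begin{equation}\label{e:F}
\frac{F'}{F}=\frac{\zeta}{\zeta^2+\xi\zeta-4},\qquad
\frac{F''}{F'}=\frac{-4}{\zeta(\zeta+A)(\zeta-B)} .
\end{equation}
The next lemma says that a step acts almost as a translation, however large it
is, unless it ends near the marked point or buries it under the slit.

\begin{lemma}\label{l:step}
There are constants $C$ and $C_0$ with the following property. Let $z\in\Hb$ lie
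off the slit, and let $\zeta=Z_1$, so that $z=F(\zeta)$.
\begin{itemize}
\item[(a)] If $|\zeta|\ge4$, then $|\zeta-(z-\xi)|\le C/|\zeta|$.
\item[(b)] If $C_0\le d\le\min(|z|,|\zeta|)$, then $|F'(\zeta)|\le2$, and
$|F''/F'|\le256/d^3$ on $\HH\cap D(\zeta,d/4)$.
\item[(c)] If $|\zeta|<4$ and $|z|>1$, then $|z-\xi|\le C$ or $s_1\ge|\xi|/2-C$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T=(\zeta+A)/(\zeta-B)$. Then
\[
z-\zeta-\xi=(\zeta-B)\bigl[T^{1-q}-T+q(T-1)\bigr].
\]
The bracket is at most $Cq|T-1|^2$ in absolute value. For $|T-1|\le1/2$ this is
Taylor's formula, and otherwise it follows from
$|T^{1-q}-T|\le q|\log T|\max(|T|,|T|^{1/2})$. Since $T-1=(A+B)/(\zeta-B)$ and
$q(A+B)^2\le8$, we obtain (a).

By \eqref{e:F} and (a), $1/F'(\zeta)=(\zeta+\xi-4/\zeta)/z=1+O(d^{-2})$. Also by
(a), the points $0,-A,B$ are at distance at least $d/2$ from $\zeta$ if $C_0$ is
large. Now (b) follows from \eqref{e:F}.

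In (c) we may assume that $\xi$ is large, so that $|T|\ge1$, and by continuity
that $z\in\HH$. If $|T|\le e^\xi$, then $|q\log T|\le C/\xi$, and
$z=(\zeta+A)T^{-q}$ is within $C$ of $\xi$. Otherwise
$|\zeta-B|\le2\xi e^{-\xi}$. As
\[
\frac{q\Im\zeta}{|\zeta-B|}\le q\arg(\zeta-B)\le\arg z\le\frac\pi2
\]
and $|z|>1$, we get $e^{-s_1}=\Im\zeta/\Im z\le C\xi^3e^{-\xi}$.
\end{proof}

\begin{lemma}\label{l:height}
Let $\g$ be driven by \eqref{e:driver}, let $1\le k\le t\le k+1$, and suppose that
$|\xi_k|,|\xi_{k+1}|\le\Xi$. Then
\[
\Im g_u(\g(t))\ge(16+\Xi^2)^{-2}\qquad\text{for all }u\le k-1 .
\]
\end{lemma}

\begin{proof}
Since $\Im g_u$ decreases in $u$, we may take $u=k-1$. We must bound
$\Im F(\zeta)$ from below, where $F=F_{\xi_k}$ and $\zeta$ lies on the slit of
$\xi_{k+1}$. Let $\pi q'\le\pi/2$ be the angle between this slit and $\R$. For
$y\ge0$ we have $|F(iy)|\ge A^{1-q}B^q\ge2$ and
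$\pi q/2\le\arg F(iy)\le3\pi/4$. Hence $\Im F(iy)\ge2q$. Harnack's inequality
gives $\Im F(\zeta)\ge\tan(\pi q'/2)\Im F(i|\zeta|)\ge\pi qq'$.
\end{proof}

\section{Stability under renormalization}\label{s:stability}

\subsection{The contraction}

\begin{defn}
A pair $(a,b)$ is {\it admissible} if $ab>0$, $|a|<1$, $|b|<1$ and
\[
2a+2b+\tfrac\kappa2\,b(b-1)<0 .
\]
\end{defn}

\noindent
We will use three admissible pairs:
\begin{itemize}
\item[(P1)] for $\kappa>4$, a pair with $a,b>0$;
\item[(P2)] for $\kappa\le4$, the pair $(-\beta/100,-\beta)$ with $\beta=1/200$;
\item[(P3)] for $\kappa<8$, a pair $(-(1-\eps)\beta,-\beta)$ with $\beta,\eps>0$ small.
\end{itemize}
Set $p=\kappa+2$. For the driving term $\la_*$, It\^o's formula shows that
$M^*_t=|Z_t|^be^{as_t}Q_t^p$ has drift
\begin{equation}\label{e:ito}
\frac{M^*_t}{|Z_t|^2}\Bigl[2a+2b+\tfrac\kappa2b(b-1)
+\bigl(\tfrac\kappa2b(2-b)-4b-4p\bigr)\frac{Y_t^2}{|Z_t|^2}\Bigr]
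\le-c\,\frac{M^*_t}{|Z_t|^2}.
\end{equation}
For the walk $\la$ we truncate near $0$:
\[
M_k=e^{as_k}Q_k^p\times
\begin{cases}|Z_k|^b\,{\bf 1}_{\{|Z_k|\ge C_0\}}&\text{if }b>0,\\
(|Z_k|\vee1)^b&\text{if }b<0,\end{cases}
\]
with $M_k=0$ for $k\ge T_z$. If $R=|z|$ is large, a {\it block} is the time
interval from $0$ to
\[
\tau=\min\{k:|S_k|\ge R/8\}\wedge\lfloor R^2/100\rfloor .
\]
The block is {\it regular} if $|\xi_\tau|\le R/4$. From \eqref{e:ODE},
\begin{equation}\label{e:block}
|Z_t-z|\le R/2\quad\text{and}\quad s_t\le1
\end{equation}
for $t\le\tau-1$, and for $t\le\tau$ if the block is regular.

\begin{prop}\label{p:contraction}
For each admissible pair there are $L_0\ge C_0$ and $\theta<1$ such that
$\E M_\tau\le\theta|z|^b$ for all $z\in\Hb$ with $|z|\ge L_0$.
\end{prop}

\begin{proof}
Let $R\to\infty$ along a sequence for which $z/R$ converges to some $z_0$. By
Donsker's theorem, $\la(R^2\,\cdot)/R$ and $\tau/R^2$ converge jointly in law to
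$\la_*$ and $\tau_*=\inf\{t:|\la_*(t)|=1/8\}\wedge\frac1{100}$. The block is
irregular with probability at most $R^2\PP(|\xi|>R/4)\to0$, and $R^{-b}M_\tau$ is
bounded on regular blocks. So by \eqref{e:ito}, with $M^*$ started at $z_0$,
\[
R^{-b}\,\E[M_\tau;\text{ regular}]\to\E M^*_{\tau_*}\le1-c\,\E\tau_* .
\]
The last bound does not depend on $z_0$. It remains to show that
\begin{equation}\label{e:irregular}
R^{-b}\,\E[M_\tau;\ |\xi_\tau|>R/4]\to0 .
\end{equation}

Let $b>0$. If $M_\tau\ne0$, then $|g_\tau'(z)|\ge1/(2e)$ by \eqref{e:block} and
Lemma \ref{l:step}(b). Hence
$e^{as_\tau}Q_\tau^p=|g_\tau'(z)|^{-a}Q_\tau^{p-a}\le C$. By (F1),
$|Z_\tau|\le C|\xi_\tau|$ on irregular blocks. Summing over the possible values
of $\tau$, we bound the left side of \eqref{e:irregular} by
$CR^2\,\E[(|\xi|/R)^b;|\xi|>R/4]\le C\,\E[\xi^2;|\xi|>R/4]$, which tends to $0$.

Let $b<0$. Now the danger is a large step that ends close to the marked point. We
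claim that
\begin{equation}\label{e:occupation}
\E\,\#\{k<\tau:|X_k-v|\le r\}\le CrR\qquad(v\in\R,\ r\ge1).
\end{equation}
The function $\psi(x)=((x-v)^2+r^2)^{1/2}$ is convex and $1$-Lipschitz, and
$\psi''\ge c/r$ on $[v-2r,v+2r]$. As $\E\xi=0$ and $\xi$ is not identically zero,
\[
\E\psi(x-\xi)-\psi(x)\ge\frac cr\,{\bf 1}_{\{|x-v|\le r\}} .
\]
Since $|X_{k+1}-(X_k-\xi_{k+1})|\le4/R$ for $k+1<\tau$,
\[
\sum_{k<\tau}\bigl(\psi(X_k-\xi_{k+1})-\psi(X_k)\bigr)
\le|X_{\tau-1}-X_0|+4\tau/R+|\xi_\tau|\le R+|\xi_\tau| .
\]
Take expectations and use $\E\xi_\tau^2\le\kappa R^2$ to get
\eqref{e:occupation}. Because $b>-1$, summing over dyadic $r\le R$ gives
\begin{equation}\label{e:negative}
\E\sum_{k<\tau}\Bigl(\frac{|X_k-v|\vee1}{R}\Bigr)^b\le CR^2\qquad(v\in\R).
\end{equation}
By Lemma \ref{l:step}(a) and (c), on an irregular block either $s_\tau\ge R/8-C$
or $|Z_\tau|\vee1\ge c\,(|X_{\tau-1}-\xi_\tau|\vee1)$. Recall that $a<0$. The
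first alternative contributes at most $CRe^{aR/8}$ to \eqref{e:irregular}. For
the second, note that $\xi_{k+1}$ is independent of $X_k$ and of $\{k<\tau\}$.
Integrating \eqref{e:negative} against the law of $\xi$ over $\{|v|>R/4\}$ bounds
its contribution by $CR^2\PP(|\xi|>R/4)$. Both bounds tend to $0$.
\end{proof}

Fix $L\ge L_0$ and $|z|\ge L$. At the end of a block we renormalize and begin
another, which gives times $0=\tau_0<\tau_1<\cdots$. We stop at the first of these
times, $\sigma$, at which $|Z_\sigma|<L$, and call $[0,\sigma]$ a {\it run}. By
Proposition \ref{p:contraction}, the sequence $\theta^{-i}M_{\tau_i}$, set to $0$
after the run, is a supermartingale. By \eqref{e:block}, $M_k\le6M_{\tau_i}$ for
$\tau_i\le k<\tau_{i+1}$. Therefore
\begin{equation}\label{e:maximal}
\PP\bigl(M_k\ge u|z|^b\text{ for some }k\le\sigma\bigr)\le6/u,\qquad u>0 .
\end{equation}
Unless stated otherwise we take $L=L_0$.

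\subsection{The speed of the clock}

For $\kappa>4$, SLE swallows every point. The walk does not, but the next lemma
shows that its clock eventually runs very fast.

\begin{lemma}\label{l:clock}
Let $\kappa>4$ and let $(a,b)$ be the pair {\rm(P1)}. Let
$z\in\Hb\setminus\{0\}$, $j\ge0$, $0<w\le1$ and $r\ge L_0$. Then
\begin{gather}
\E\,\#\{k:j\le s_k<j+1,\ |Z_k|<r\}\le Cr^2,\label{e:near}\\
\PP\bigl(\exists k:j\le s_k<j+1,\ |Z_k|\ge r,\ Q_k\ge w\bigr)
\le Cw^{-p}r^{-b}\bigl(|z|^be^{-aj}+j+1\bigr).\label{e:far}
\end{gather}
\end{lemma}

\begin{proof}
If $|Z_k|<r$, then with conditional probability at least $1/2$ we have
$\xi_{k+1}^2\le2\kappa$, and then $s_{k+1}-s_k\ge c/r^2$ by (F1). This proves
\eqref{e:near}.

Start a run at time $0$ if $|z|\ge L_0$. After that, start a run whenever none is
in progress and $|Z_k|\ge L_0$. Every $k$ with $|Z_k|\ge r$ belongs to a run. By
\eqref{e:maximal}, the run from time $0$ contributes at most
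$6w^{-p}r^{-b}|z|^be^{-aj}$ to \eqref{e:far}. Any other run that matters starts
at a time $k+1$ with $|Z_k|<L_0$ and $s_k<j+1$. By (F1) and \eqref{e:maximal},
each such $k$ contributes at most $6w^{-p}r^{-b}\,\E(L_0+2|\xi|+3)^b$. By
\eqref{e:near}, the expected number of such $k$ is at most $C(j+1)$.
\end{proof}

\section{Equicontinuity of the conformal maps}\label{s:maps}

In this section the driving term is $\la_n$, and we write $Z_k,s_k,\dots$ for the
values at time $k/n$. Fix $\Lambda\ge1$, and let $\Omega_n$ be the event that
$|\la_n|\le\Lambda$ on $[0,1]$. By Lemma \ref{l:height}, we will only need the
maps $f_{n,t}$ at heights above $n^{-3}$.

\begin{prop}\label{p:maps}
For every interval $I\subset[0,1]$ of positive length there are times
$t_n\in I\cap n^{-1}\Z$, defined for large $n$, such that for all $\delta>0$
\[
\lim_{y_0\to0}\ \limsup_{n\to\infty}\
\PP\Bigl(\Omega_n,\ \sup_{|x|\le2\Lambda}\int_{n^{-3}}^{y_0}
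|f_{n,t_n}'(x+iy)|\,dy>\delta\Bigr)=0 .
\]
\end{prop}

For $0<w\le1$ let $G_w$ be the set of points of $\frac w8(\Z+i\Z)$ in
$[-4\Lambda,4\Lambda]\times[w/2,4]$. It has at most $Cw^{-2}$ elements. The
following observation is essentially the grid lemma of \cite{Y}.

\begin{lemma}\label{l:grid}
Assume $\Omega_n$ and $k\le n$. Let $\zeta=x+iy$ with $|x|\le2\Lambda$,
$0<y\le1$ and $y|f_{n,k/n}'(\zeta)|\ge w$. Then some $z\in G_w$ satisfies
$|Z_k-\zeta|\le y/2$ and $\Up_k\ge w/20$.
\end{lemma}

\begin{proof}
Write $f=f_{n,k/n}$. By \eqref{e:ODE} and the Schwarz lemma,
$f(\zeta)\in[-3\Lambda,3\Lambda]\times[w,3]$. By Koebe's theorems,
$f(D(\zeta,y/2))\supset D(f(\zeta),w/8)$, and $|f'|\ge\frac4{27}|f'(\zeta)|$ on
$D(\zeta,y/2)$.
\end{proof}

\subsection{The case $\kappa>4$}

\begin{proof}[Proof of Proposition \ref{p:maps} for $\kappa>4$]
Let $m$ be an integer with $m_1\le m\le3\log n$, where $m_1$ is a large constant,
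and set $w=m^{-2}$. Let $E_{m,k}$ be the event that $\Omega_n$ holds and
$y|f'_{n,k/n}(x+iy)|\ge w$ for some $|x|\le2\Lambda$ and
$e^{-m-1}\le y\le e^{-m}$. On $E_{m,k}$, Lemma \ref{l:grid} gives $z\in G_w$ with
$Q_k\ge w/80$ and $\lfloor s_k\rfloor\in[m/2,2m]$.

Apply Lemma \ref{l:clock} to the points $\sqrt n\,z$, $z\in G_w$, and the integers
$j\in[m/2,2m]$, with $r=\sqrt n\,e^{-\nu m}$ and $\nu=\min(a,b)/12$. Note that
$r\ge n^{1/4}$ and $n^{-b/2}\le e^{-bm/6}$. We obtain
\[
\frac1n\sum_{k\le n}\PP(E_{m,k})
\le Cm^5\Bigl(e^{-2\nu m}+m^{2p}e^{\nu bm}\bigl(e^{-am/2}+me^{-bm/6}\bigr)\Bigr)
\le Ce^{-2cm}.
\]
Multiply by $e^{cm}$, sum over $m$, and average over $k\in nI$. This yields
$k_n\in nI$ with $\PP(E_{m,k_n})\le Ce^{-cm}$ for all $m$. Put $t_n=k_n/n$. If
$\Omega_n$ holds and no $E_{m,k_n}$ with $m\ge m_0$ occurs, then the integrals in
the proposition, with $y_0=e^{-m_0}$, are at most $\sum_{m\ge m_0}m^{-2}$. Let
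$m_0\to\infty$.
\end{proof}

\subsection{The case $\kappa\le4$}

When $\kappa=4$ the maps $f_{*,t}$ are not H\"older continuous \cite{KMS}. So we
do not estimate $y|f'|$ at each height. We bound the number of heights on a
vertical line at which it can be large.

Let $\beta$ be as in (P2), and fix $N\ge3$ with $\beta(N-1)\ge p+3$. Throughout,
$(\log n)^{-2}\le w\le w_0$, where $w_0$ is small and $n$ is large. Call
$z\in G_w$ {\it good} if the following hold.
\begin{itemize}
\item[(G1)] $|Z_k|\ge w^NY_k^{1/100}$ whenever $\Up_k\ge w/20$ and $Y_k\ge n^{-4}$.
\item[(G2)] The set $\{\log Y_k:k\le n,\ |Z_k|\ge w^{5N}\}$ is covered by
$\lceil w^{-1/6}\rceil$ intervals of length $C_1\log(1/w)$.
\end{itemize}

\begin{lemma}\label{l:good}
For a suitable constant $C_1$, every $z\in G_w$ satisfies
$\PP(\Omega_n,\ z\text{ is not good})\le Cw^3$.
\end{lemma}

\begin{proof}
Consider the run from $\sqrt n\,z$ with the pair (P2). The lower bound in (G1) is
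at least $n^{-1/20}$, which exceeds $L_0/\sqrt n$. Since $\Up_k$ and $Y_k$
decrease, the first violation of (G1), if any, occurs at a time $k\le\sigma$. At
that time $M_k/M_0\ge c\,(|z|/w^N)^\beta w^p\ge cw^{-3}$. By \eqref{e:maximal}
this has probability at most $Cw^3$.

For (G2), we first show that there are $K,U,R_0$ such that, for the unscaled walk
and any starting point with $|Z_0|\ge R_0$,
\begin{equation}\label{e:escape}
\PP\bigl(\exists k:\ |Z_k|\ge K|Z_0|,\ s_k\le U\bigr)\ge K^{-1/(40N)} .
\end{equation}
Consider $\la_*$ and $|Z_0|=1$, say with $X_0\ge0$. With probability $c>0$, the
driving term reaches $-10$ before time $1/100$ without exceeding $1/10$. Then
$|Z|\ge1/2$ up to that moment, and $|Z|\ge9$ at that moment. The drift of
$\log|Z|$ is $(2-\kappa/2)\Re Z^{-2}$, which is nonnegative while $|Z|\ge2$
because $Y\le1$. So $|Z|$ reaches $2K$ before the point is swallowed with
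probability at least $c/\log K$. Choose $K$ so large that this exceeds
$2K^{-1/(40N)}$. If \eqref{e:escape} failed along a sequence with
$U,|Z_0|\to\infty$, we could assume that $Z_0/|Z_0|$ converges, and Donsker's
theorem with (F2) would give a contradiction.

Return to $\la_n$, and let $m=\lceil\log(14\Lambda w^{-5N})/\log K\rceil$. Begin a
trial at the first $k$ with $|Z_k|\ge w^{5N}$. The trial succeeds if $|Z|$ is at
least $14\Lambda$ at some step at which the clock has advanced by at most $mU$. It
fails at the first step at which the clock has advanced by more than $mU$ without
success. After a failure, begin a new trial as soon as $|Z_k|\ge w^{5N}$. Applying
\eqref{e:escape} $m$ times, we see that each trial succeeds with conditional
probability at least $cw^{1/8}$. Hence $\lceil w^{-1/6}\rceil$ failures occur with
probability at most $\exp(-cw^{-1/24})\le Cw^3$. On $\Omega_n$ there is no success
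by step $n$, by (F1). So every $k\le n$ with $|Z_k|\ge w^{5N}$ belongs to a trial
that has not yet ended, and $s_k$ is within $mU$ of its value at the start of that
trial. By \eqref{e:identities} this gives (G2).
\end{proof}

\begin{lemma}\label{l:count}
Assume that $\Omega_n$ holds and that all points of $G_w$ are good. For $k\le n$
and $|x|\le2\Lambda$ let
$E=\{y\in[n^{-3},1]:y|f_{n,k/n}'(x+iy)|\ge w\}$. Then $\int_Edy/y\le w^{-1/2}$.
\end{lemma}

\begin{proof}
Let $y_1=\min E$, and let $y\in E$ with $y\le w^{4N}$. Lemma \ref{l:grid} assigns
points $z$ and $z'$ of $G_w$ to $x+iy_1$ and $x+iy$. Quantities belonging to $z'$
carry a prime. Put
\[
D_i=|g'_{n,i/n}(z)|,\qquad D_i'=|g'_{n,i/n}(z')|,\qquad\Delta_i=|Z_i-Z_i'| .
\]
For $i\le k$ both $\Up_i$ and $\Up'_i$ lie in $[w/20,4]$, and $Y_i'\ge n^{-4}$.
Let $l$ be the first index with $Y'_l\le2w^{4N}$. Then $1\le l\le k$, and
$Y_l'\ge w^{4N}$ because $(Y')^2$ drops by at most $4/n$ in one step.

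We claim that the relative position of the two points hardly changes after step
$l$. Precisely, for $l\le i\le k$,
\begin{equation}\label{e:frozen}
\frac{\Delta_i}{D_i'}\le12\,e^{(k-i)/(2n)},\qquad
\Bigl|\log\frac{D_i}{D_i'}-\log\frac{D_k}{D_k'}\Bigr|\le\frac{k-i}{2n}.
\end{equation}
This holds for $i=k$, since $\Delta_k\le3Y_k'\le12D_k'$. Suppose it holds for some
$i\ge l$, and set $d=w^N(Y_i')^{1/100}\in[n^{-1/20},1]$. Then
$\Delta_i\le CY_i'/w$, so
\begin{equation}\label{e:small}
\Delta_i/d^3\le Cw^{-3N-1}(Y_i')^{97/100}\le Cw .
\end{equation}
By (G1), $d\le\min(|Z_{i-1}'|,|Z_i'|)$. Let $\Phi$ be the rescaled slit map that
takes $Z_i$ to $Z_{i-1}$ and $Z_i'$ to $Z_{i-1}'$. By \eqref{e:small} the segment
$[Z_i,Z_i']$ lies in $D(Z_i',d/4)$, where $|\Phi''/\Phi'|\le256/(nd^3)$ by Lemma
\ref{l:step}(b). So $\log\Phi'$ varies by at most $1/(2n)$ on this segment if
$w_0$ is small. Since $D_{i-1}=|\Phi'(Z_i)|D_i$ and
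$D_{i-1}'=|\Phi'(Z_i')|D_i'$, we get \eqref{e:frozen} for $i-1$. The claim
follows.

By \eqref{e:small} with $i=l$, we have $|Z_l|\ge|Z_l'|/2\ge w^{5N}$. Thus
$\log Y_l$ belongs to the set in (G2) for $z$. By \eqref{e:frozen} and $Y=\Up D$,
\[
\bigl|\log Y_l-\log(y_1/y)\bigr|\le C\log(1/w).
\]
The point $z$ does not depend on $y$. So the values of $\log y$ under
consideration lie in $\lceil w^{-1/6}\rceil$ intervals of length $C\log(1/w)$. The
remaining values of $\log y$ lie in $[-4N\log(1/w),0]$. The total length is at
most $w^{-1/2}$ if $w_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:maps} for $\kappa\le4$]
Any choice of $t_n$ will do. Let $w_0$ be a small power of $2$. By Lemma
\ref{l:good}, on $\Omega_n$ and outside an event of probability $Cw_0$, all points
of $G_w$ are good for all dyadic $w\in[(\log n)^{-2},w_0]$. By (F3), the finite
set $G_{w_0}$ almost surely misses $K_{*,1}$. So by (F2) there is $y_0>0$ such
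that, for large $n$ and with probability at least $1-w_0$, all $z\in G_{w_0}$ have
$Y_n>2y_0$. Lemma \ref{l:grid} then gives $y|f'_{n,t_n}(x+iy)|<w_0$ for $y\le y_0$
and $|x|\le2\Lambda$.

Split the integral according to the dyadic size of $y|f'_{n,t_n}|$. By Lemma
\ref{l:count} it is at most
\[
\sum_{w\le w_0\text{ dyadic}}2w\cdot w^{-1/2}+\frac{2}{(\log n)^2}\cdot3\log n
\le C\sqrt{w_0}+\frac6{\log n}.
\]
Let $n\to\infty$ and then $w_0\to0$.
\end{proof}

\section{Collisions}\label{s:collisions}

For $4<\kappa<8$ the SLE trace collides with itself and with $\R$, and cuts off
regions that it never visits. The simple curve $\g_n$ leaves these regions open,
and we must show that it does not enter them.

\begin{prop}\label{p:range}
Let $\kappa>0$, and suppose that $\la_n\to\la_*$ locally uniformly in probability.
Then for each $T$,
\[
\sup_{t\le T}\dist(\g_n(t),\g_*[0,T])\to0\quad\text{in probability.}
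\]
\end{prop}

The proof rests on an estimate for the unscaled trace.

\begin{lemma}\label{l:avoid}
If $4<\kappa<8$, then for real $x$
\[
\lim_{\eta\to0}\ \limsup_{|x|\to\infty}\
\PP\bigl(\g[0,\infty)\cap D(x,\eta|x|)\ne\emptyset\bigr)=0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:range}, given Lemma \ref{l:avoid}]
Passing to subsequences, we may assume that the driving terms converge almost
surely. If $\kappa\notin(4,8)$, the claim follows from (F1)--(F3). So let
$4<\kappa<8$. Fix $z\in\Hb\setminus\{0\}$. Let $d=d(z)$ be its distance to
$\g_*[0,T]$ if $z$ is real, and to $\g_*[0,T]\cup\R$ otherwise. Almost surely
$0<d\le|z|$. It suffices to show that
\begin{equation}\label{e:disc}
\PP\bigl(\g_n[0,T]\cap D(z,d/2)\ne\emptyset\bigr)\to0 .
\end{equation}
Indeed, the discs $D(z,d(z)/2)$ with rational centers cover
$\Hb\setminus\g_*[0,T]$. Hence finitely many of them cover any given compact
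subset, and the curves $\g_n[0,T]$ are uniformly bounded by (F1).

Let $T_z$ refer to $\la_*$. On $\{T_z>T\}$, \eqref{e:disc} follows from (F2).
Suppose $T_z\le T$, and use the pair (P3). By \eqref{e:ito}, $M^*$ is a positive
local supermartingale, so it is almost surely bounded on $[0,T_z)$. Since $d>0$,
$Q$ is bounded below there. Thus $e^{-(1-\eps)s_t}/|Z_t|$ is bounded. This forces
$s_t\to\infty$, and by \eqref{e:identities}
\[
|g_{*,t}'(z)|/|Z_t|\to0\qquad\text{as }t\uparrow T_z .
\]
Given a small $\eta>0$, choose $t_0<T_z$ at which this ratio is less than
$\eta/2$.

Now let $\sigma_n$ be the first $t\in n^{-1}\Z$ at which the flow of $\la_n$
satisfies $|g_{n,t}'(z)|\le\eta|Z_t|$ and $|Z_t|\ge n^{-1/4}$. This is a stopping
time for the walk. By (F2), for large $n$ we have $\sigma_n\le t_0$, and
$\g_n[0,t_0]$ misses $D(z,3d/4)$. Then $g_{n,\sigma_n}$ is univalent on this disc,
after reflection if $z$ is real. Also $Y_{\sigma_n}\le|z|\eta|Z_{\sigma_n}|$ by
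\eqref{e:identities}. By the growth theorem, the map
$g_{n,\sigma_n}-\la_n(\sigma_n)$ sends $D(z,d/2)$ into $D(X,C|z|\eta|X|)$, where
$X=X_{\sigma_n}$ and $\sqrt n\,|X|\ge n^{1/4}/2$. Apply the strong Markov property
and Lemma \ref{l:avoid}, and let $\eta\to0$, to obtain \eqref{e:disc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:avoid}]
Replacing $\xi$ by $-\xi$ if necessary, we may take $x>0$.

\smallskip\noindent
{\it Step 1: a fixed $x>0$ is almost surely not in the closure of $\g[0,\infty)$.}
Apply Lemma \ref{l:clock} to $x$ with $w=1$ and $r=L_0+j^{3/b}$. By Markov's
inequality and the Borel--Cantelli lemma, almost surely the clock spends at most
$j^C$ steps in $[j,j+1)$ for all large $j$. Letting $r\to\infty$ in the same lemma
shows that it spends finitely many steps in each such interval. Hence
$g_k'(x)=e^{-s_k}\le\exp(-k^c)$ for large $k$. Moreover $\xi_k^2\le k$ for large
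$k$, since $\E\xi^2<\infty$.

Let $d_k=\dist(x,\g[0,k])\in(0,x]$. On $D(x,(1-k^{-2})d_k)$ the growth theorem
gives $|\Im g_k|\le xk^4g_k'(x)$. By Lemma \ref{l:height}, the arc $\g[k+1,k+2]$
misses this disc when $k$ is large. So $d_{k+2}\ge(1-k^{-2})d_{k+1}$ for large
$k$, and $\inf_kd_k>0$.

By compactness and Fatou's lemma it follows that, for every $L$,
\begin{equation}\label{e:lattice}
\lim_{r\to0}\ \sup_{L/2\le x\le L}\
\PP\bigl(\g[0,\infty)\cap\overline{D(x,r)}\ne\emptyset\bigr)=0 .
\end{equation}

\noindent
{\it Step 2: a run from a large $x$ is likely to be regular.}
Let $L$ exceed the constants $L_0$ of (P1) and (P3), and consider the run from
$x\ge L$. With the pair (P1) we have $\E M_{\tau_i}\le\theta^ix^b$. As $Q=1$ and
$e^{as}\ge1$, the run is almost surely finite. Applied from the first block that
starts in $[R,2R]$, the same inequality shows that the expected number of blocks
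starting in $[R,2R]$ is at most $2/(1-\theta)$. So the probability that some block
is irregular is at most
\begin{equation}\label{e:sum}
C\sum_{R=L,2L,4L,\dots}R^2\,\PP(|\xi|>R/4)\le C\,\E[\xi^2;|\xi|>L/4],
\end{equation}
with $C$ independent of $x$ and $L$.

\smallskip\noindent
{\it Step 3: the disc shrinks during the run.}
Now use the pair (P3), and set $r_t=\eta xe^{-(1-\eps)s_t}$, where $s_t$ is the
clock of $x$. Let $X_t$ be the flow of $x$, and $Z_t$ the flow of another point of
$\Hb\cap D(x,\eta x)$. While $|Z_t-X_t|\le\eps X_t$,
\[
\partial_t\log|Z_t-X_t|=-\frac2{X_t^2}\Re\frac{X_t}{Z_t}\le-(1-\eps)\,\partial_ts_t .
\]
So as long as $r_t<\eps X_t$, the trace has missed the disc and
$|Z_t-X_t|\le r_t$.

With probability at least $1-\eta^{\beta/2}$, the supermartingale
$\theta^{-i}M_{\tau_i}$ stays below $\eta^{-\beta/2}x^{-\beta}$. Suppose that this
happens and that all blocks are regular. Then by \eqref{e:block}
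\[
r_t/X_t\le2\sqrt\eta\,\theta^{i/\beta}\qquad\text{for }\tau_i\le t\le\tau_{i+1}.
\]
For small $\eta$ this is less than $\eps$, so $\g[0,\sigma]$ misses the disc. The
run has at least $\log_2(x/L)$ blocks, and $L/2\le X_\sigma<L$. Hence $r_\sigma$
is bounded by a deterministic quantity that tends to $0$ as $x\to\infty$. By the
strong Markov property, \eqref{e:lattice} and \eqref{e:sum}, the upper limit in
the lemma is at most $\eta^{\beta/2}+C\,\E[\xi^2;|\xi|>L/4]$. Let $L\to\infty$.
\end{proof}

\section{Convergence of traces}\label{s:traces}

The plan is the same for Theorems \ref{t:main} and \ref{t:eight}. By
\eqref{e:shift}, a short piece of $\g_n$ is the image of a shifted trace under a
single map $f_{n,u}$. The shifted trace stays near the range of its limit, and it
stays high enough for $f_{n,u}$ to be close to $f_{*,u}$. So the piece is near a
short piece of $\g_*$. Only finitely many times $u$ are involved, which is why
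$\kappa=8$ is not exceptional.

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume $\E\xi=0$ and $\E\xi^2=\kappa$, and take any coupling in which
$\la_n\to\la_*$ locally uniformly in probability. Such couplings exist by the
theorems of Donsker and Skorokhod. By scaling it suffices to prove convergence on
$[0,1]$.

Fix $\Lambda$, an integer $J\ge3$, and $h=1/J$. For $0\le j\le J-3$, let $t_n$ be
given by Proposition \ref{p:maps} for $I=[jh,(j+1)h]$. We claim that
\begin{equation}\label{e:piece}
{\bf 1}_{\Omega_n}\sup_{(j+2)h\le t\le(j+3)h}
\dist\bigl(\g_n(t),\g_*[jh,(j+4)h]\bigr)\to0\quad\text{in probability.}
\end{equation}
Passing to subsequences, we may assume that $t_n\to u\in I$. For $t$ as in
\eqref{e:piece}, write $\g_n(t)=f_{n,t_n}(\zeta)$ with $\zeta=\g_n^{t_n}(t-t_n)$.
On $\Omega_n$ we have $|\Re\zeta|\le2\Lambda$ and $\Im\zeta\le2$. With probability
tending to $1$, the first $n$ steps of the walk are at most $\sqrt n$ in absolute
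value, and then $\Im\zeta\ge n^{-3}$ by Lemma \ref{l:height}. The driving terms
$\la_n^{t_n}$ have the law of $\la_n$ and converge to $\la_*^u$. So by Proposition
\ref{p:range}, a point $\zeta_*$ of $\g_*^u[0,3h]$ nearest to $\zeta$ satisfies
$\zeta-\zeta_*\to0$ in probability, uniformly in $t$.

Set $\hat\zeta=\Re\zeta+i\max(\Im\zeta,y_0)$. Then
\[
|\g_n(t)-f_{*,u}(\zeta_*)|\le|f_{n,t_n}(\zeta)-f_{n,t_n}(\hat\zeta)|
+|f_{n,t_n}(\hat\zeta)-f_{*,u}(\hat\zeta)|
+|f_{*,u}(\hat\zeta)-f_{*,u}(\zeta_*)| .
\]
Let $n\to\infty$ and then $y_0\to0$. On $\Omega_n$ each term tends to $0$ in
probability, uniformly in $t$: the first by Proposition \ref{p:maps}, the second
by (F2), and the third by (F3). Since $f_{*,u}(\zeta_*)\in\g_*[u,u+3h]$, this
proves \eqref{e:piece}.

Thus on $\Omega_n$, up to an error that tends to $0$ in probability,
$\sup_{[2h,1]}|\g_n-\g_*|$ is at most the largest oscillation of $\g_*$ over a
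subinterval of $[0,2]$ of length $4h$. On $[0,2h]$ both curves are small by (F1).
Letting $h\to0$ and $\Lambda\to\infty$ gives $\g_n\to\g_*$ in probability.

Conversely, suppose that $\g_n\to\g_*$ in law. Since
$|\la_n(1)|\le C\max_{[0,1]}|\g_n|$ (see \cite[Section 3.4]{La}), the sequence
$S_n/\sqrt n$ is tight. By the classical converse of the central limit theorem,
$\E\xi^2<\infty$ and $\E\xi=0$. The variance is not zero, since $\g_*$ is not a
vertical ray. By the first part it equals $\kappa$, because a trace determines its
driving term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eight}]
We quote two results. By \cite[Theorem 5.2]{RS}, for $\kappa\ne4$ and fixed $u$,
the map $\phi=g_{*,u}^{-1}$ is almost surely H\"older continuous on bounded
subsets of $\HH$. So $|\phi'(\zeta)|\le C(\Im\zeta)^{-\alpha}$ on bounded sets,
with $0<\alpha<1$ and a random constant $C$. By \cite[Lemma 2.3]{JRW}, with
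$\phi_n=g_{n,u}^{-1}$, $y=\Im\zeta$ and $V=\sqrt{4u+y^2}/y$,
\begin{equation}\label{e:JRW}
|\phi_n(\zeta)-\phi(\zeta)|\le\sup_{[0,u]}|\la_n-\la_*|\cdot\log V\cdot
\exp\Bigl(\tfrac12\sqrt{\log(V|\phi'(\zeta)|)\log(V|\phi_n'(\zeta)|)}\Bigr).
\end{equation}
Here $|\phi_n'(\zeta)|\le V$ by the Schwarz lemma.

By L\'evy's modulus of continuity, almost surely
$\sup_{[0,1]}|\la_n-\la_*|=O(\sqrt{n^{-1}\log n})$, and the unscaled steps are
$O(\sqrt{\log n})$. Fix $h=1/J$ and $u\in\{h,2h,\dots,1-2h\}$. For
$u+h\le t\le u+2h$, put $\zeta=g_{n,u}(\g_n(t))$. These points are bounded, and
$\Im\zeta\ge n^{-1/2}(\log n)^{-3}$ for large $n$ by Lemma \ref{l:height}. Hence
\eqref{e:JRW} gives
\[
|\g_n(t)-\phi(\zeta)|\le n^{-\frac12+\frac12\sqrt{(1+\alpha)/2}+o(1)}\to0 .
\]
By (F2) and (F3), applied to the shifted driving terms, the distance from
$\zeta-\la_*(u)$ to $\g_*^u[0,2h]$ tends to $0$ uniformly in $t$. Since $f_{*,u}$
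is continuous on $\Hb$, so does the distance from $\g_n(t)$ to $\g_*[u,u+2h]$.
Almost surely this holds for all of the countably many pairs $(h,u)$. Use (F1) on
$[0,2h]$, and let $h\to0$.
\end{proof}

The sum \eqref{e:sum} is small because the law of $\xi$ is fixed. In the last
proof the large steps carry all of the variance.

\begin{proof}[Proof of Theorem \ref{t:array}]
Let $\kappa<m<n$ and $\ell=\sqrt{\kappa/m}$. Let each step equal $\pm\ell\sqrt n$
with probability $m/(2n)$ each, and $0$ otherwise. The steps have mean zero and
variance $\kappa$. If $m=m(n)\to\infty$, Lindeberg's condition holds, and
$\la_n\to\la_*$ in law.

First fix $m$ and let $n\to\infty$. Up to the step in which the driving term
overtakes it, the flow of the point $1$ converges in law to a process $X$ that has
drift $2/X$ and jumps by $\pm\ell$ at rate $m/2$ each. Let $\rho$ be the time at
which $X$ jumps below $0$; almost surely it does not land on $0$. Fix
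$0<b<1-4/\kappa$. For $x\ge\ell$ we have
\[
(x+\ell)^b+(x-\ell)^b-2x^b\le b(b-1)\ell^2x^{b-2}.
\]
So until $X$ leaves $[\ell,2]$, the process $X^b$ is a supermartingale, and
$X_t^2-(4+\kappa)t$ is a martingale. Hence $X$ leaves through $(0,\ell)$ with
probability at least $1-2^{-b}$, and the exit time has mean at most $1$. From
$(0,\ell)$, two consecutive downward jumps within time $\ell^2/100$ take $X$ below
$0$. Their probability does not depend on $m$, since $m\ell^2=\kappa$. Thus
$\PP(\rho<T)\ge c$, with $T$ and $c>0$ independent of $m$.

On this event, consider the step that corresponds to $\rho$. Just before it,
$g_{n,t}'(1)$ stays bounded below as $n\to\infty$. The slit of this step has
length $\ell+o(1)$ and angle $o(1)$, so it passes within $o(1)$ of the image of
$1$. By Koebe's $1/4$-theorem, $\dist(1,\g_n[0,T])\to0$. If we now let
$m(n)\to\infty$ slowly enough, then
\[
\PP\bigl(\dist(1,\g_n[0,T])\le1/m(n)\bigr)\ge c/2
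\]
for all large $n$. By (F3), $\g_*$ almost surely misses the point $1$. So $\g_n$
does not converge in law to $\g_*$.
\end{proof}

\end{document}
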